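\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tV}{\mathsf{V}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tS}{\mathsf{S}}

\newcommand{\drawV}[2]{\filldraw[fill=black!35,shift={({3*(#1)},#2)}]
 (2,0)--(1,1)--(2,2)--(1,3)--(-1,3)--(-2,2)--(-1,1)--(-2,0)--(-1,-1)
 --(-2,-2)--(-1,-3)--(1,-3)--(2,-2)--(1,-1)--cycle;}
\newcommand{\stone}[3]{\filldraw[fill=white,shift={({3*(#1)},#2)},yscale=#3]
 (-2,0)--(-1,-1)--(1,-1)--(2,0)--(4,0)--(5,1)--(4,2)--(2,2)--(1,3)
 --(-1,3)--(-2,2)--(-1,1)--cycle;}
\newcommand{\bone}[3]{\filldraw[fill=black!15,shift={({3*(#1)},#2)},yscale=#3]
 (-2,0)--(-1,-1)--(1,-1)--(2,0)--(4,0)--(5,1)--(7,1)--(8,2)--(7,3)
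 --(5,3)--(4,2)--(2,2)--(1,1)--(-1,1)--cycle;}
\newcommand{\drawalpha}[1]{\begin{tikzpicture}[x=0.15cm,y=0.26cm,thick]
 \foreach \j in {0,...,#1}{\bone{2+2*\j}{6}{-1}\stone{3+2*\j}{3}{-1}
  \stone{4+2*\j}{0}{-1}\bone{3+2*\j}{-3}{-1}}
 \stone{1}{3}{1}\drawV{5+2*#1}{3}\bone{0}{0}{1}\stone{2}{0}{-1}
 \stone{6+2*#1}{0}{1}\drawV{1}{-3}\bone{5+2*#1}{-3}{1}\stone{2}{-6}{1}
 \end{tikzpicture}}
\newcommand{\drawbeta}[1]{\begin{tikzpicture}[x=0.15cm,y=0.26cm,thick]
 \stone{2}{6}{-1}\drawV{1}{3}\bone{0}{0}{-1}\stone{2}{0}{1}
 \stone{1}{-3}{-1}\stone{3}{-3}{1}\bone{2}{-6}{1}
 \ifnum#1>0 \foreach \j in {1,...,#1}{\stone{2+2*\j}{6}{-1}
  \bone{1+2*\j}{3}{-1}\bone{2+2*\j}{0}{-1}\stone{3+2*\j}{-3}{-1}}\fi
 \bone{3+2*#1}{3}{1}\bone{5+2*#1}{3}{-1}\stone{4+2*#1}{0}{1}
 \stone{6+2*#1}{0}{-1}\drawV{5+2*#1}{-3}
 \end{tikzpicture}}

\title{A flip obstruction for stones-and-bones tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

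\begin{document}

\maketitle

\begin{abstract}
\noindent
Propp asked whether any two tilings of a simply-connected region of the
hexagonal grid by stones and bones are joined by a sequence of moves that
replace two tiles at a time. We show that the answer is no, and that no
finite list of local moves suffices. Indeed, there are arbitrarily large
regions having exactly two tilings, with no tile in common, and every
Littlewood-Richardson coefficient counts the tilings of a region in which
no two-tile move is ever possible. We also show that the answer is yes for
benzels, and for every region that can be tiled without using all three
orientations of the bone.
\end{abstract}

\section{Introduction} \label{sec-intro}

\begin{figure}[h]
\begin{center}
\drawalpha{0}\qquad\qquad\drawbeta{0}
\end{center}
\caption{The only two tilings of the 36-cell region $Z_0$.
Bones are shaded.}
\label{fig:small}
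\end{figure}

\begin{figure}[h]
\begin{center}
\drawalpha{3}\qquad\drawbeta{3}
\end{center}
\caption{The only two tilings of the 72-cell region $Z_3$.}
\label{fig:long}
\end{figure}

Each tile in Figures~\ref{fig:small} and~\ref{fig:long} is made of three
cells of the hexagonal grid. It is a {\em stone} if the cells share a corner
and a {\em bone} if they lie in a line. There are two simple ways to modify
a tiling by stones and bones. A 2-by-3 parallelogram of cells can be tiled
by two bones or by two stones, and a triangle of six cells can be tiled by
a stone and a bone in three ways. Retiling such a parallelogram or triangle
inside a larger tiling is called a {\em 2-flip}.

Problem 19 on Propp's list~\cite{Pro} asks whether 2-flips connect all the
stones-and-bones tilings of any finite simply-connected region. Propp
describes the question as having been unresolved for decades. There were two
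good reasons to expect a positive answer. First, Conway and
Lagarias~\cite{CoLa} proved that all tilings of such a region have the same
difference between the numbers of right-pointing and left-pointing stones,
and connectivity would explain this, since 2-flips preserve the difference.
Second, if one orientation of the bone is forbidden then the remaining
tiles are the ribbon tiles of order 3, and for ribbon tiles connectivity was
conjectured by Pak~\cite{Pak} and proved by Sheffield~\cite{Shef}.
Sheffield's theorem is the strongest earlier result on the problem that we
know of.

Our starting point is the work of Kim and Propp~\cite{KiPr}. Following
Thurston~\cite{Thur}, they compute the Conway-Lagarias invariant as the
signed area inside a ``shadow'' of the boundary path, and they use it to
decide which of the regions called benzels can be tiled by bones. We add the
boundary path to its shadow, step by step, and find that the signed area
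inside the sum counts the tiles that avoid a certain lattice of pegs.
For suitable regions this count forces {\em every} tile to avoid the pegs,
which leaves no room for a 2-flip. This leads to our main result
(Theorem~2 below):

\begin{center}
\fbox{\parbox{310pt}{
There are arbitrarily large simply-connected regions that have exactly two
tilings by stones and bones, and in which the two tilings have no tile in
common.}}
\end{center}

\noindent
So Problem 19 has a negative answer, and no finite supply of extra moves
can repair it.

Section~\ref{sec-pegs} introduces coordinates and pegs.
Section~\ref{sec-shadow} obtains the peg invariant from the shadow
(Theorem~1), and section~\ref{sec-two} applies it to the regions in the
figures (Theorem~2). Section~\ref{sec-puzzles} shows that these examples
are part of a large supply: tilings that avoid the pegs are the puzzles of
Knutson, Tao, and Woodward~\cite{KTW} in another form, so that every
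Littlewood-Richardson coefficient is the number of tilings of a
simply-connected region in which no 2-flip can be made (Theorem~3).

Sections~\ref{sec-layout} and~\ref{sec-remove} go in the opposite
direction. We prove that if a simply-connected region has even one tiling
that omits an orientation of the bone, then 2-flips connect all of its
tilings, including those that use all three orientations (Theorem~4).
We then show that the answer to Problem 19 is yes for all benzels
(Theorem~5).

Several other ideas are borrowed. Moore and Pak~\cite{MoPa} derived
invariants of ribbon tilings from the signed areas of modified boundary
paths. The left-to-right ordering of tiles in section~\ref{sec-layout} is
Sheffield's, and the encoding of ribbons as operations on strings is the
classical abacus, applied to tilings in~\cite{Pak} and~\cite{DLPY}; what is
new there is the treatment of the third bone. Puzzles have previously been
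redrawn as tilings by squares and triangles~\cite{Pur,Zinn}.

\section{Stones, bones, and pegs} \label{sec-pegs}

We begin by naming the cells and picking out five special kinds of tile.

Let $\omega = e^{2\pi i/3}$. For integers $x \equiv y$ mod 2, the cell
$(x,y)$ is the hexagon with center $z = 1+(3x+\sqrt3\,yi)/2$ and corners
$z \pm 1$, $z \pm \omega$, $z \pm \omega^2$. We say that it lies in
{\em column} $x$ and {\em row} $y$. Its neighbors are $(x,y \pm 2)$ and
$(x \pm 1,y \pm 1)$. (This is the grid of~\cite{Pro}, and the mirror image
of the grid of~\cite{KiPr}.) A {\em region} is a finite union of cells, and
it is simply-connected if both it and its complement are connected.
Every tiling in this article is a tiling by stones and bones.

The three cells of a tile lie in three different rows. If the middle one of
the three is $(x,y)$, we say that the tile has {\em level} $y$. The other two
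cells are then as follows:
$$\begin{array}{ll}
\mbox{right stone:} & (x-1,y-1),\ (x-1,y+1); \\
\mbox{left stone:} & (x+1,y-1),\ (x+1,y+1); \\
\mbox{rising bone:} & (x-1,y-1),\ (x+1,y+1); \\
\mbox{falling bone:} & (x+1,y-1),\ (x-1,y+1); \\
\mbox{vertical bone:} & (x,y-2),\ (x,y+2).
\end{array}$$
The first four are called {\em ribbons}. Every tile has one cell in each
residue class of rows mod~3, and we call the cell whose row is divisible by
3 its {\em anchor}.

The leftmost corners of the cells form the lattice
$L_0 = (1-\omega)\ZZ[\omega]$, and each edge of the grid has exactly one end
in $L_0$. We assign the leftmost corner of $(x,y)$ to row $y$.
A {\em peg} is a point of $L_0$ whose row is divisible by 3.
The pegs form the lattice $3\ZZ[\omega]$. A rotation by 120 degrees about a
peg preserves the grid and preserves the row of each point of $L_0$ mod 3.

Call a tile {\em free} if no edge between two of its cells ends at a peg.
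The three cells that meet at a peg have the form $(x,y)$, $(x-1,y \pm 1)$
with $3 \mid y$, and a tile is free when it does not contain two cells of
such a triple. Of the fifteen combinations of shape and level mod 3, five
are free. With the anchor at $(x,y)$, they are
$$\begin{array}{lll}
\tV: & (x,y),\ (x,y+2),\ (x,y-2) & \mbox{(vertical bone, level $\equiv 0$)},\\
\tU: & (x,y),\ (x+1,y+1),\ (x,y+2) & \mbox{(right stone, level $\equiv 1$)},\\
\tD: & (x,y),\ (x+1,y-1),\ (x,y-2) & \mbox{(right stone, level $\equiv 2$)},\\
\tN: & (x,y),\ (x+1,y+1),\ (x+2,y+2) & \mbox{(rising bone, level $\equiv 1$)},\\
\tS: & (x,y),\ (x+1,y-1),\ (x+2,y-2) & \mbox{(falling bone, level $\equiv 2$)}.
\end{array}$$

\section{Adding a path to its shadow} \label{sec-shadow}

We will show that the number of free tiles can be read off from the boundary
of the region (Theorem~1, at the end of the section).

For complex numbers $u,v$ put
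$u \times v = \mathrm{Im}(\bar u v)/(3\sqrt3/2)$. A closed path with
vertices $p_j$ and steps $v_j = p_{j+1}-p_j$ encloses signed area
$$\frac12 \sum_j p_j \times p_{j+1} = \frac12 \sum_{j<k} v_j \times v_k ,$$
in units for which a cell has area 1. As in~\cite{KiPr}, we write
$\ba,\bb,\bc$ for the steps $1,\omega,\omega^2$ and $\ba',\bb',\bc'$ for
their negatives. Note that $\ba \times \bb = \bc \times \ba = 1/3$.

Let $\pi$ be a path along edges of the grid, with steps $v_j$, and let $y_j$
be the row of the end of the $j$th edge that lies in $L_0$. The {\em shadow}
of $\pi$ is the path $\pi'$ with steps $\omega^{y_j} v_j$. It turns the same
way as $\pi$ at the points of $L_0$ and the opposite way at the other
vertices, so it is a shadow in the sense of~\cite{KiPr}. We let $\pi+\pi'$
denote the path with steps $(1+\omega^{y_j})v_j$.

To fix signs, we first rederive the Conway-Lagarias invariant.
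With suitable starting points, the counterclockwise boundaries of a right
stone, a left stone, and a vertical bone of level 0 have the shadows
$$(\bc\bb')^2(\ba\bc')^2(\bb\ba')^2, \qquad
\bc\bb'\bc\ba'\,\bb\ba'\bb\bc'\,\ba\bc'\ba\bb', \qquad
(\bb\ba'\bc\bb'\ba\bc')\,\ba\,(\bc'\ba\bb'\bc\ba'\bb)\,\ba'.$$
The first goes counterclockwise around a stone, the second goes clockwise
around a stone, and the third goes around two hexagons in opposite
directions. So they are closed, with signed areas $3$, $-3$, and $0$.
Translating a tile, or rotating it by 120 degrees about a peg, merely
rotates its shadow, so the same values hold for all right stones, left
stones, and bones.

Now let $R$ be a simply-connected region with counterclockwise boundary
$\pi$, and fix a tiling of $R$. The boundaries of the tiles form a connected
plane graph whose bounded faces are the tiles. The shadow steps sum to zero
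around each of these faces, so there is a function $h$ on the vertices of
the graph such that the shadow of the step from $p$ to $q$ is $h(q)-h(p)$.
In particular $\pi'$ is closed. The term $\frac12 h(p) \times h(q)$ changes
sign when the step is reversed, so the signed area of $\pi'$ is the sum of
the signed areas of the shadows of the tiles. It is therefore three times
the number of right stones minus three times the number of left stones.

Signed area is a quadratic function of a path. If $\pi$ and $\pi'$ have
vertices $p_j$ and $q_j$, then the signed area of $\pi+\pi'$ is the sum of
their two signed areas and the cross term
$$\frac12 \sum_j (p_j \times q_{j+1} + q_j \times p_{j+1})
= \sum_j \frac{p_j+p_{j+1}}{2} \times \omega^{y_j} v_j .$$
Each summand on the right depends only on a directed edge of the grid, and
changes sign when the edge is reversed. So the cross term is the sum, over
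the cells $(x,y)$ of $R$, of the value $W(x,y)$ that the right-hand side
takes on the boundary of that one cell.

Let the cell have center $z$, and write the midpoints of its edges as
$z+m_j$. Since $v_j = (2i/\sqrt3)\,m_j$, the product
$m_j \times \omega^{y_j}v_j$ is a fixed multiple of
$\mathrm{Re}\,\omega^{y_j}$. Each residue mod 3 occurs twice among the six
numbers $y_j$, so these products sum to zero. The six shadow steps sum to
$-3\sqrt3\,i\,\omega^y$. Hence
$$W(x,y) = -2\,\mathrm{Re}(\bar z\,\omega^y) = \left\{ \begin{array}{ll}
-3x-2 & \mbox{if $y \equiv 0$ mod 3,} \\
3(x-y)/2+1 & \mbox{if $y \equiv 1$ mod 3,} \\
3(x+y)/2+1 & \mbox{if $y \equiv 2$ mod 3.}
\end{array} \right.$$
Summing $W$ over the cells of a tile, we obtain the following contributions
to the signed area of $\pi+\pi'$. The triples refer to levels congruent to
0, 1, and 2.
$$\begin{array}{l|c|c|c|c}
 & \mbox{area} & \mbox{shadow area} & \mbox{sum of $W$} & \mbox{total} \\
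\hline
\mbox{right stone}   & 3 & 3  & -6,\ 3,\ 3  & 0,\ 9,\ 9 \\
\mbox{left stone}    & 3 & -3 & 0,\ 0,\ 0   & 0,\ 0,\ 0 \\
\mbox{rising bone}   & 3 & 0  & -3,\ 6,\ -3 & 0,\ 9,\ 0 \\
\mbox{falling bone}  & 3 & 0  & -3,\ -3,\ 6 & 0,\ 0,\ 9 \\
\mbox{vertical bone} & 3 & 0  & 6,\ -3,\ -3 & 9,\ 0,\ 0
\end{array}$$
The total is 9 for the five free kinds of tile and 0 for the other ten.
This proves:

\bigskip

{\bf Theorem 1}: Let $R$ be a simply-connected region with counterclockwise
boundary $\pi$. In every tiling of $R$, the number of free tiles is
one-ninth of the signed area enclosed by $\pi+\pi'$. In particular, if one
tiling of $R$ consists of free tiles, then every tiling does.

\section{Regions with just two tilings} \label{sec-two}

We can now answer Propp's question. For $m \geq 0$, let $Z_m$ consist of the
cells $(x,y)$ in the following ranges:
$$\begin{array}{ll@{\qquad\qquad}ll}
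y=0: & 0 \leq x \leq 2m+6; & y=\pm4: & 2 \leq x \leq 2m+4; \\
y=\pm1: & 1 \leq x \leq 2m+7; & y=6: & 2 \leq x \leq 2m+2; \\
y=\pm2: & 2 \leq x \leq 2m+6; & y=-6: & x=2. \\
y=\pm3,\pm5: & 1 \leq x \leq 2m+5; & &
\end{array}$$
There are $12m+36$ cells. Each of the columns $0,\dots,2m+7$ meets $Z_m$ in
an unbroken run of cells that crosses the real axis, so $Z_m$ is
simply-connected.

A tiling by free tiles can be specified by listing, from left to right, the
kinds of the tiles anchored in each row. Here are two such lists, with
exponents denoting repetition:
$$\begin{array}{r|l|l}
\mbox{row} & \alpha & \beta \\ \hline
6  & \tS^{m+1} & \tD^{m+1} \\
3  & \tU\,\tD^{m+1}\,\tV & \tV\,\tS^m\,\tN\,\tS \\
0  & \tN\,\tD^{m+2}\,\tU & \tS\,\tU\,\tS^m\,\tU\,\tD \\
-3 & \tV\,\tS^{m+1}\,\tN & \tD\,\tU\,\tD^m\,\tV \\
-6 & \tU & \tN
\end{array}$$
Figures~\ref{fig:small} and~\ref{fig:long} show $\alpha$ on the left and
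$\beta$ on the right. To check that they are tilings for all $m$, note that
the two rows between successive rows of anchors form a band with one cell in
each column. In $Z_m$ the two outer bands occupy columns $1,\dots,2m+5$ and
the two inner bands occupy columns $1,\dots,2m+7$. A tile $\tV$ anchored in
column $x$ takes column $x$ of both adjoining bands. The tiles $\tU$ and
$\tN$ take columns $\{x,x+1\}$ and $\{x+1,x+2\}$ of the band above, and
$\tD$ and $\tS$ take those columns of the band below. One reads off from the
table that each column of each band is taken exactly once. The table also
shows that $\alpha$ and $\beta$ differ at every anchor.

Let $\tau$ be any tiling of $Z_m$. By Theorem 1 all its tiles are free.
No cell of a free tile lies to the left of its anchor. So if we know the
tiles anchored in columns less than $x$, then the uncovered cells of column
$x$ must be covered by tiles anchored in column $x$. It follows that the
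tile at an anchor $(x,y)$ is $\tV$ if $(x,y+2)$ and $(x,y-2)$ are both
uncovered cells of $Z_m$, is $\tU$ if only the first is, and is $\tD$ if
only the second is. If neither is, the tile is $\tN$ or $\tS$. Thus, as we
sweep from left to right, the only choices are between $\tN$ and $\tS$.

The first choice occurs at $(0,0)$. Suppose that $\tau$ has $\tN$ there.
Then $\tau$ can first depart from $\alpha$ only at one of the other slanted
bones of $\alpha$, and in each case the alternative fails:
\begin{itemize}
\item At the anchors in row 6 and at $(2m+5,-3)$, the other bone would leave
the region.
\item At $(x,-3)$ with $3 \leq x \leq 2m+3$, using $\tN$ would leave no way
to cover $(x+1,-4)$, because $(x+1,-6)$ is not in the region.
\end{itemize}
Hence $\tau=\alpha$. Suppose instead that $\tau$ has $\tS$ at $(0,0)$.
We examine the other slanted bones of $\beta$ in the same way:
\begin{itemize}
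\item At $(2,-6)$ and at $(2m+5,3)$, the other bone would leave the region.
\item At $(x,3)$ with $3 \leq x \leq 2m+1$, using $\tN$ would take the cell
$(x+2,5)$, which the tile anchored at $(x+1,6)$ must contain.
\item At $(2m+3,3)$, using $\tS$ would leave no way to cover $(2m+4,4)$,
because $(2m+4,6)$ is not in the region.
\item At $(x,0)$ with $4 \leq x \leq 2m+2$, using $\tN$ would take the cell
$(x+1,1)$, which already belongs to the bone anchored at $(x-1,3)$.
\end{itemize}
Hence $\tau=\beta$, and we have shown:

\bigskip

{\bf Theorem 2}: For every $m \geq 0$, the simply-connected region $Z_m$
has exactly two tilings by stones and bones. Each has $4m+12$ tiles, and no
tile occurs in both. Consequently the tilings of simply-connected regions
cannot always be connected by 2-flips, or by any collection of moves that
replace a bounded number of tiles.

\section{When every tile is free} \label{sec-puzzles}

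In this section we identify tilings by free tiles with puzzles, and we use
Theorem 1 to find regions that have no other tilings.

We recall the definition from~\cite{KTW}. A {\em puzzle piece} is a unit
equilateral triangle with all sides labeled 0, or one with all sides labeled
1, or a rhombus made of two unit triangles, in which the sides clockwise of
the obtuse corners are labeled 1 and the other two sides are labeled 0.
A {\em puzzle} is a dissection of an upward-pointing lattice triangle of side
$n$ into puzzle pieces whose labels match. Let $\lambda,\mu,\nu$ be words,
each with $r$ ones and $s=n-r$ zeros. Theorem 1 of~\cite{KTW} (see
also~\cite{KT}) states that the number of puzzles whose three sides, read
clockwise, carry these words is the intersection number
$$c_{\lambda\mu\nu} = \int_{\mathrm{Gr}_r(\CC^n)} S_\lambda S_\mu S_\nu$$
of the corresponding Schubert classes. Write $\ell(\lambda)$ for the number
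of pairs of letters of $\lambda$ in which a 1 precedes a 0. The numbers
$c_{\lambda\mu\nu}$ with $\ell(\lambda)+\ell(\mu)+\ell(\nu)=rs$ are the
Littlewood-Richardson coefficients, and all of these occur with $n \geq 2$,
which we assume.

We draw puzzles on the triangular lattice of pegs, and we call the segments
between neighboring pegs {\em struts}. Each strut runs from a peg $p$ to a
peg $p+3d$ for a unique $d \in \{1,\omega,\omega^2\}$. Matching it with the
cell centered at $p+d$ gives a bijection between struts and cells.
Under this bijection a tile $\tU$ becomes the three sides of an upward unit
triangle, and a tile $\tD$ becomes the three sides of a downward one.
A free bone becomes a {\em fan}, consisting of the struts from $p$ to
$p+3d$, $p-3d\omega$, and $p-3d\omega^2$. (For $\tV$ we have $d=1$, and the
other two bones are its rotations.) The convex hull of a fan is a rhombus
whose short diagonal is the first of these struts.

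Label the boundary of a triangle of side $n$ by $\lambda,\mu,\nu$.
Let $R(\lambda,\mu,\nu)$ be the union of the cells matched with the interior
struts and with the boundary struts labeled 1. This region is a triangular
array of right stones from which some boundary cells have been removed.
It has $3{n \choose 2}+3r$ cells.

Given a puzzle, we distribute the struts among its pieces. The short
diagonal of a rhombus goes to that rhombus. A strut labeled 1 goes to the
piece containing the upward unit triangle that it borders. An interior strut
labeled 0 goes to the piece containing the downward unit triangle that it
borders. Then the upward 1-triangles and the downward 0-triangles receive
all three of their sides, the other triangles receive nothing, and each
rhombus receives its fan. We get a tiling of $R(\lambda,\mu,\nu)$ by free
tiles.

Conversely, take a tiling by free tiles, and regard each tile as a set of
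three struts. Its convex hull lies in the big triangle. The hulls do not
overlap, because a tile includes at least two sides of each unit triangle in
its hull. Erase the short diagonals of the rhombi, and label each remaining
strut of a tile 1 or 0 according to whether the hull of that tile contains
the upward or the downward triangle bordering the strut. This agrees with
the given boundary labels. An upward triangle outside the rhombi now has all
sides labeled 1 if it is a hull and all sides labeled 0 if it is not, and
the reverse holds for downward triangles. In a rhombus, the upward half has
a 1 on the side belonging to the fan and a 0 on its other outer side, and the
reverse holds for the downward half. So we have a puzzle. The two
constructions are mutually inverse, and therefore $R(\lambda,\mu,\nu)$ has
exactly $c_{\lambda\mu\nu}$ tilings by free tiles.

To find out whether there are other tilings, we need the boundary path.
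To the strut from $p$ to $p+3d$ we attach two paths in the hexagonal grid
with the same endpoints: its {\em 1-route} $\bb'\ba\bc'\ba$ and its
{\em 0-route} $\bc'\ba\bb'\ba$, with all steps multiplied by $d$.
They pass through the centers of the downward and the upward triangle
bordering the strut, respectively. Let $\pi$ go counterclockwise around the
big triangle, following for each boundary strut the route named by its label.

As a formal sum of directed edges, the boundary of a cell is the 1-route of
its strut minus the 0-route. The 1-routes of the sides of a downward
triangle cancel, as do the 0-routes of the sides of an upward triangle.
The interior struts are partitioned by the downward triangles and the set of
all struts is partitioned by the upward ones. So the boundaries of the cells
of $R(\lambda,\mu,\nu)$ add up to $\pi$. Moreover, the three inner vertices
of a route are a neighbor of its first peg, the center of a triangle, and a
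neighbor of its last peg. From this one sees that $\pi$ repeats a vertex only
at a corner of the big triangle, where it may traverse one or two edges and
at once retrace them. Deleting these spurs leaves a simple closed curve.
Hence $R(\lambda,\mu,\nu)$ is simply-connected. Since spurs do not affect
the signed area of $\pi+\pi'$, we may use $\pi$ in Theorem 1.

Along a 1-route the four multipliers $1+\omega^{y_j}$ are
$2,-\omega,-\omega,2$, which turn $\bb'\ba\bc'\ba$ into $(\bb')^3\ba^3$.
Likewise the 0-route turns into $(\bc')^3\ba^3$. After shrinking $\pi+\pi'$
by a factor of 3, we see that the number $F$ of free tiles in any tiling is
the signed area of the path in which each 1 contributes $\bb'\ba$ and each
0 contributes $\bc'\ba$, the three sides being multiplied by
$1,\omega,\omega^2$.

Replace these pairs of steps by their sums $u_1=1-\omega$ and
$u_0=1-\omega^2$. This cuts off signed area $1/6$ for each 1 and $-1/6$ for
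each 0, or $(r-s)/2$ in all. The three corners of the remaining path form an
equilateral triangle with side $ru_1+su_0$ and area $(r^2+rs+s^2)/2$.
Since $u_1 \times u_0=1$, and since the path reads $\lambda$ backward, the
signed area between that part of the path and its chord is
$(rs-2\ell(\lambda))/2$. The same goes for $\mu$ and $\nu$. Thus
\begin{eqnarray*}
F & = & \frac{r-s}{2} + \frac{r^2+rs+s^2}{2} + \frac{3rs}{2}
        - \ell(\lambda)-\ell(\mu)-\ell(\nu) \\
  & = & {n \choose 2} + r
        - \bigl(\ell(\lambda)+\ell(\mu)+\ell(\nu)-rs\bigr),
\end{eqnarray*}
while the total number of tiles is ${n \choose 2}+r$.

Finally, no 2-flip applies to a pair of free tiles. The parallelogram and
the left-pointing triangle have tilings that include a left stone.
The stones in the three tilings of the right-pointing triangle have three
consecutive levels, so one of them is not free. By Theorem 1, none of these
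shapes can be tiled by two free tiles. Altogether we have:

\bigskip

{\bf Theorem 3}: The region $R(\lambda,\mu,\nu)$ is simply-connected, and in
each of its tilings exactly $\ell(\lambda)+\ell(\mu)+\ell(\nu)-rs$ tiles
fail to be free. When this number is zero, the number of tilings of the
region by stones and bones is the Littlewood-Richardson coefficient
$c_{\lambda\mu\nu}$, and none of them admits a 2-flip.

\section{Laying tiles from left to right} \label{sec-layout}

We turn to regions whose tilings are connected. This section sets up an
encoding of tilings and proves the two lemmas that the next section needs.

Let $R$ be simply-connected. Choose an even $M$ such that $|x|+|y|<M$ for
all cells of $R$, and let $Q$ be the diamond of cells with $|x|+|y| \leq M$.
Call the cells of $Q$ outside $R$ {\em blanks}. The blanks form a connected
set, because the complement of $R$ is connected and the rim of $Q$ is blank.
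Given a tiling of $R$, a {\em piece} is a tile or a blank.

Rows $p$ and $p+1$ of $Q$ together form a chain of cells that we call
{\em zigzag} $p$. The {\em span} of a piece is the interval of those $p$ for
which it has a cell on zigzag $p$. The interior of a piece is connected and
meets each horizontal line in an interval or not at all. So two pieces
appear in the same left-to-right order on all the zigzags that they share,
and we write $A \prec B$ if $A$ is on the left. This relation has no cycles.
Indeed, in a shortest cycle consider a piece whose span has the smallest
upper end $p$. That piece and its two neighbors in the cycle all meet zigzag
$p$, so the piece can be skipped, which is a contradiction.

A {\em layout} of the tiling is a list of the pieces in an order extending
$\prec$. Equivalently, if we lay the pieces down in this order, then at
each moment the cells laid so far form an initial segment of every zigzag.
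For $|y| \leq M+1$ let $f(y)$ be $|y|-M$ plus twice the number of cells laid
in row $y$, so that $(f(y),y)$ is the next cell of that row. The condition
on the zigzags says that the rows are filled from the left and that each
difference $f(p+1)-f(p)$ is $\pm1$. We call this difference the sign in
{\em position} $p$. Laying a piece adds 2 to $f$ in each of its rows, so
it acts on the signs in its span as follows:
$$\begin{array}{lll}
\mbox{blank in row $y$:} & \mbox{positions } y-1,\,y, &
 {-}{+} \ \to\ {+}{-} \\
\mbox{ribbon of level $y$:} & \mbox{positions } y-2,\dots,y+1, &
 {-}{*}{*}{+} \ \to\ {+}{*}{*}{-} \\
\mbox{vertical bone of level $y$:} & \mbox{positions } y-3,\dots,y+2, &
 {-}{+}{-}{+}{-}{+} \ \to\ {+}{-}{+}{-}{+}{-}
\end{array}$$
The two starred signs are arbitrary and unchanged, and they determine the
shape of the ribbon. Conversely, performing one of these operations always
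lays a piece of the stated kind.

Two consecutive operations with disjoint spans can be interchanged without
changing the tiling. Two consecutive ribbon operations whose levels differ
by 1 or 2 can also be interchanged, since they change different positions,
and the effect on the tiling is a 2-flip. To confirm this, we look at the
six cells involved. For levels $y$ and $y+1$ they are
$$(x+1,y-1),\ (x,y),\ (x+2,y),\ (x',y+1),\ (x'+2,y+1),\ (x'+1,y+2)$$
with $x'=x \pm 1$, and they form a parallelogram. For levels $y-1$ and $y+1$
they are $(x,y)$, $(x+2,y)$, $(x+1,y \pm 1)$, and one cell in column $x$ or
$x+2$ from each of the rows $y \pm 2$. They form a triangle if these last
two cells are in the same column, and a parallelogram otherwise.

A {\em swap of level $y$} is an exchange of unequal signs in positions $y-2$
and $y+1$. It is {\em positive} if the plus sign moves to position $y-2$
and {\em negative} otherwise. A ribbon of level $y$ makes one positive swap
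of level $y$. A vertical bone of level $y$ makes positive swaps of levels
$y-1$ and $y+1$ and a negative swap of level $y$. Let $k_y$ be the number of
positive swaps of level $y$ made so far, minus the number of negative ones,
and let $k_y(A)$ be its value just before the piece $A$ is laid.
Checking one tile at a time, we find that at every moment
\begin{equation} \label{eq:rows}
k_{y-1}+k_y+k_{y+1} = \mbox{the number of cells of $R$ laid in row $y$.}
\end{equation}

Our first lemma is the counterpart, in this encoding, of the fact that the
boundary of $R$ determines its shadow. For ribbon tilings it is due to
Sheffield~\cite{Shef}.

\bigskip

{\bf Lemma 1}: If $A$ is a blank in row $y$ and $|j-y| \leq 2$, then
$k_j(A)$ is the same in all layouts of all tilings of $R$.

\medskip

{\em Proof.} Take two layouts, of the same or different tilings, and let
$\delta_j(A)$ be the difference between their values of $k_j(A)$.
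Just before $A=(x,y)$ is laid we have $f(y)=x$ and $f(y \pm 1)=x+1$ in both.
So (\ref{eq:rows}) gives $\delta_{j-1}(A)+\delta_j(A)+\delta_{j+1}(A)=0$ for
$j=y-1,y,y+1$. If two consecutive numbers among
$\delta_{y-2}(A),\dots,\delta_{y+2}(A)$ vanish, then all five vanish.

Let $A$ and $B$ be adjacent blanks, and let $j$ be within 2 of both their
rows. A tile that makes a swap of level $j$ shares a zigzag with each of
them. The interior of $A \cup B$ is connected and meets horizontal lines in
intervals, so the tile lies on the same side of both. Hence $k_j(A)=k_j(B)$
in each layout. There are at least three consecutive values of $j$ to which
this applies, so the lemma holds for $B$ if it holds for $A$. It holds for
the blank $(-M,0)$, which is always laid first, and the blanks are
connected. \hfill $\square$

\bigskip

The second lemma lets us cancel a negative swap against a positive one.

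\bigskip

{\bf Lemma 2}: Suppose that the tiles $A$ and $B$ in a layout make swaps of
level $y$ with opposite signs. Suppose that no piece listed between them
changes position $y-2$ or $y+1$, and that none is a blank in row $y$.
Then some sequence of 2-flips reduces the number of vertical bones.

\medskip

{\em Proof.} Let $B$ be the tile that makes the negative swap, so that $B$
is a vertical bone of level $y$. Reflecting from left to right reverses the
layout, so we may assume that $A$ comes first. For legibility we renumber
rows and positions so that $y=4$. Positions 2 and 5 are then unchanged
between $A$ and $B$. Blanks and vertical bones change every position in
their spans, and there is no intervening blank with span $\{3,4\}$.
So every intervening piece whose span meets $\{2,3,4,5\}$ is a ribbon,
and its level is 2, 3, 5, or 6.

First suppose that $A$ is a ribbon. By the interchanges described above, we
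can postpone its operation until just before $B$, without changing the
number of vertical bones. If $B$ lies in column $x$, the postponed ribbon
occupies $(x-1,3)$, $(x-2,4)$, and $(x-1,5)$. It forms a triangle with $B$,
and a 2-flip of this triangle removes $B$.

Otherwise $A$ is a vertical bone of level 3 or 5. Reflecting from top to
bottom if necessary, we take its level to be 5. Positions $2,\dots,6$ read
${+}{-}{+}{-}{+}$ just after $A$ and also just before $B$.

Suppose that some intervening piece changes position 3 or 6, and let $C$ be
the first one. If $C$ changes position 3 from $-$ to $+$, it is a ribbon and
its level is 5. If $C$ changes position 6 from $+$ to $-$, its span contains
5, so again it is a ribbon of level 5. No intervening blank lies in row 5,
since it would change position 5. Thus $A$ and $C$ satisfy the hypotheses of
the lemma at level 5, and we are in the case already treated.

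There remains the case in which positions 2, 3, 5, and 6 are all unchanged.
An intervening piece with a cell in rows $2,\dots,7$ has a span meeting
$\{2,\dots,6\}$, so it is now a ribbon of level 3 or 6. These ribbons change
position 4 in opposite directions, so their levels alternate
$3,6,\dots,3,6$. Say that there are $t \geq 0$ such pairs and that $A$ lies
in column $u$. The $j$th pair adds one cell to each of the rows
$2,\dots,7$, in columns $u+2j-1$ and $u+2j$, and $B$ lies in column
$u+2t+1$. Each pair therefore fills a parallelogram that can be flipped to
two vertical bones. After these flips we have $2t+2$ vertical bones side by
side, counting $A$ and $B$. We group them into $t+1$ adjacent pairs and flip
each pair to two stones. The number of vertical bones is now two less than
it was at the start. \hfill $\square$

\section{Removing vertical bones} \label{sec-remove}

Suppose that the simply-connected region $R$ has a tiling $\tau_0$ with no
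vertical bones. We will show that Lemma 2 applies to every tiling $\tau$ of
$R$ that does have a vertical bone.

Fix layouts of $\tau$ and $\tau_0$; the notation $k_y(B)$ will refer to
$\tau$. Let $g_y(x)$ be the number of tiles of $\tau_0$ of level $y$ whose
middle cell lies in a column less than $x$. For a vertical bone $B$ of
$\tau$ with middle cell $(x,y)$, define its {\em excess} to be
$$e(B) = k_y(B)-g_y(x).$$
Define $e^*(B)$ in the same way with left and right exchanged.
By~(\ref{eq:rows}), the row lengths of $R$ determine the final values of the
$k_y$. So the final value $K$ of $k_y$ for $\tau$ is the number of tiles of
level $y$ in $\tau_0$. The swaps of level $y$ in $\tau$, other than the one
made by $B$, have signed total $K+1$. Hence $e(B)+e^*(B) \geq 1$.
After a reflection, if necessary, some vertical bone has positive excess.
Let $B$ be the earliest such bone in the layout, and let $(x,y)$ be its
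middle cell.

Let $A$ be the last piece before $B$ that either makes a swap of level $y$
or is a blank in one of the rows $y-2,\dots,y+2$. It exists because row $y$
begins with a blank.

If $A$ is a blank, it lies in a column less than $x$. By Lemma 1,
$k_y(B)=k_y(A)$ is the number of tiles of level $y$ that precede $A$ in
$\tau_0$. Each of them has a cell in a column to the left of $A$, so its
middle cell is in a column less than $x$. This gives $e(B) \leq 0$, a
contradiction. If $A$ makes a negative swap of level $y$, then $A$ is a
vertical bone of level $y$ to the left of $B$, with $k_y(A)=k_y(B)+1$.
This gives $e(A)>e(B)$, contrary to the choice of $B$. So $A$ makes a
positive swap of level $y$.

Suppose that position $y+1$ changes between $A$ and $B$. By the choice of
$A$, all such changes come from swaps of level $y+3$. The position holds a
minus sign just after $A$ and just before $B$, so one of these swaps is
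negative. It is made by a vertical bone $C$ with middle cell $(x',y+3)$,
where $x'<x$.

Compare the moment just before $C$ is laid with the moment in $\tau_0$ just
before the tile containing $(x',y+1)$ is laid, and write $k^0_j$ for the
value of $k_j$ at the latter moment. We have $f(y+1)=x'$ at both moments,
while $f(y+2)$ equals $x'+1$ at the first and is at most $x'+1$ at the
second. Subtracting (\ref{eq:rows}) for row $y+1$ from (\ref{eq:rows}) for
row $y+2$, we obtain
$$k_{y+3}(C)-k_y(C) \geq k^0_{y+3}-k^0_y .$$
A tile counted by $k^0_y$ has its top cell in a column at most $x'-2$, so
$k^0_y \leq g_y(x)$. A tile counted by $g_{y+3}(x')$ has its bottom cell in a
column at most $x'-1$, and thus precedes $(x',y+1)$ on zigzag $y+1$; so
$k^0_{y+3} \geq g_{y+3}(x')$. Since $k_y(C)=k_y(B)$, these three
inequalities give $e(C) \geq e(B)$, again contrary to the choice of $B$.

So position $y+1$ does not change between $A$ and $B$. By top-to-bottom
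symmetry, neither does position $y-2$. Lemma 2 applies, and by induction
2-flips take $\tau$ to a tiling with no vertical bones.

It remains to connect any two tilings by ribbons. This is Sheffield's
theorem, and his argument takes only a few lines in the present notation.
Take a layout of each tiling, and identify the $j$th ribbon operation of
level $y$ in one with the $j$th in the other. Two blanks whose spans meet
come in the same order in both layouts, as do two ribbons of equal level.
By Lemma 1, so do a blank and a ribbon whose spans meet. The same is then
true of ribbons of levels $y$ and $y+3$: between successive blanks on zigzag
$y+1$ these two levels alternate, and the earlier blank determines which
comes first. Any other two operations can be interchanged when they are
consecutive. So we can sort one layout into the other by interchanges, each
of which is a 2-flip or leaves the tiling alone.

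Since a rotation makes any given bone vertical, we conclude:

\bigskip

{\bf Theorem 4}: If a simply-connected region has a tiling in which some
orientation of the bone does not occur, then any two of its tilings by
stones and bones are connected by 2-flips.

\bigskip

For many familiar regions we do not need to know such a tiling in advance.
Let $L(y)$ be the number of cells of $R$ in row $y$. Call a simply-connected
region {\em rounded} if $L$ is unimodal and if, whenever rows $p$ and $p+1$
both meet $R$, the cells of $R$ on zigzag $p$ are consecutive.

The triangles $T_N$ of Conway and Lagarias, drawn with one side vertical,
are plainly rounded. For $2 \leq a \leq 2b$ and $2 \leq b \leq 2a$, the
$(a,b)$-benzel of~\cite{Pro} is the simply-connected region consisting of
the cells for which
$$-y, \qquad (y-3x)/2-1, \qquad (y+3x)/2+1$$
all lie in the interval $[1-a,\,b-1]$. The last two quantities are monotone
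along each zigzag, so the condition on zigzags holds. For
$1-b \leq y \leq a-1$, the cells in row $y$ correspond to the integers
$u \equiv -y-1$ mod 3 for which $u$ and $y-u$ lie in that interval, and
counting them gives
$$L(y) = \lfloor \min(2a+y,\,2b-y)/3 \rfloor .$$
So benzels are rounded too.

Take a layout of a tiling of a rounded region. By~(\ref{eq:rows}), the final
values of the $k_y$ satisfy $k_y-k_{y-3}=L(y-1)-L(y-2)$ and
$k_y-k_{y+3}=L(y+1)-L(y+2)$. Using the first equation below a peak of $L$
and the second above it, we see that all the final values are nonnegative.
So if there is a vertical bone, there are two tiles that make opposite swaps
of the same level. Choose such a pair $A,B$ as close together in the layout
as possible, and let $y$ be the level of their swaps.

One of the two is a vertical bone of level $y$, so the rows $y-2,\dots,y+2$
all meet $R$. Both tiles meet the zigzags $y-2,\dots,y+1$, on which the
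cells of $R$ are consecutive. Hence no blank in these five rows is listed
between them. By minimality, no swap of level $y$ comes between them either.
Position $y+1$ holds the same sign just after the first tile as just before
the second. If it changed in between, there would be two opposite swaps of
level $y+3$, and these would form a closer pair. The same reasoning applies
to position $y-2$. So Lemma 2 applies, and by induction the region has a
tiling with no vertical bones. Theorem 4 now gives:

\bigskip

{\bf Theorem 5}: Any two tilings of a rounded region by stones and bones are
connected by 2-flips. In particular this holds for every benzel and every
triangle $T_N$.

\section{Further questions} \label{sec-questions}

Both tilings of $Z_m$ have exactly two vertical bones, so Theorem 4 becomes
false if we allow two bones of the missing orientation. We do not know what
happens when there is a tiling with exactly one. Nor do we know whether
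$Z_0$, with its 36 cells, is the smallest simply-connected region whose
tilings are not connected by 2-flips.

When $\ell(\lambda)+\ell(\mu)+\ell(\nu)$ exceeds $rs$, Theorem 3 says that a
tiling of $R(\lambda,\mu,\nu)$ has a fixed positive number of tiles that are
not free, and 2-flips become possible. Does the number of tilings, or the
number of classes under 2-flips, still have a meaning in Schubert calculus?

Finally, all tilings of a simply-connected region have the same
Conway-Lagarias invariant and the same number of free tiles, so neither
quantity distinguishes one class from another. How hard is it to decide
whether two given tilings are connected by 2-flips?

\begin{thebibliography}{99}

\bibitem{CoLa}
J.~H. Conway and J.~C. Lagarias,
Tiling with polyominoes and combinatorial group theory,
{\em J. Combin. Theory Ser. A} {\bf 53} (1990), 183--208.

\bibitem{DLPY}
C.~Defant, R.~Li, J.~Propp, and B.~Young,
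Tilings of benzels via the abacus bijection,
{\em Combinatorial Theory} {\bf 3}(2) (2023).

\bibitem{KiPr}
J.~Kim and J.~Propp,
A pentagonal number theorem for tribone tilings,
{\em Electron. J. Combin.} {\bf 30}(3) (2023), \#P3.26.

\bibitem{KT}
A.~Knutson and T.~Tao,
Puzzles and (equivariant) cohomology of Grassmannians,
{\em Duke Math. J.} {\bf 119} (2003), 221--260.

\bibitem{KTW}
A.~Knutson, T.~Tao, and C.~Woodward,
The honeycomb model of $GL_n(\CC)$ tensor products II: Puzzles determine
facets of the Littlewood-Richardson cone,
{\em J. Amer. Math. Soc.} {\bf 17} (2004), 19--48.

\bibitem{MoPa}
C.~Moore and I.~Pak,
Ribbon tile invariants from the signed area,
{\em J. Combin. Theory Ser. A} {\bf 98} (2002), 1--16.

\bibitem{Pak}
I.~Pak,
Ribbon tile invariants,
{\em Trans. Amer. Math. Soc.} {\bf 352} (2000), 5525--5561.

\bibitem{Pro}
J.~Propp,
Trimer covers in the triangular grid: twenty mostly open problems,
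arXiv:2206.06472, version of January 2024.

\bibitem{Pur}
K.~Purbhoo,
Puzzles, tableaux, and mosaics,
{\em J. Algebraic Combin.} {\bf 28} (2008), 461--480.

\bibitem{Shef}
S.~Sheffield,
Ribbon tilings and multidimensional height functions,
{\em Trans. Amer. Math. Soc.} {\bf 354} (2002), 4789--4813.

\bibitem{Thur}
W.~P. Thurston,
Conway's tiling groups,
{\em Amer. Math. Monthly} {\bf 97} (1990), 757--773.

\bibitem{Zinn}
P.~Zinn-Justin,
Littlewood-Richardson coefficients and integrable tilings,
{\em Electron. J. Combin.} {\bf 16} (2009), \#R12.

\end{thebibliography}

\end{document}
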